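\documentclass{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage[leqno]{amsmath}

\newtheoremstyle{slanted}{\medskipamount}{\medskipamount}{\slshape}{}%
  {\bfseries}{.}{.5em}{{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{upright}{\medskipamount}{\medskipamount}{\upshape}{}%
  {\bfseries}{.}{.5em}{{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{titled}{\medskipamount}{\medskipamount}{\upshape}{}%
  {\bfseries}{.}{.5em}{{\mdseries\thmnumber{(#2) }}\thmnote{#3}}

\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{upright}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{titled}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\pg}[1]{\textup{(\ref{#1})}}
\newcommand{\step}[1]{\smallskip\noindent$#1^\circ$\ }
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
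\newcommand{\q}{\mathfrak{q}}
\newcommand{\Ltp}{\otimes^{\mathbf{L}}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Max}{Max}

\begin{document}

\title[Gorenstein flat dimension via Nakayama's lemma]{Gorenstein flat
  dimension over homomorphisms\\ via Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A short proof is given of a theorem of Christensen and Iyengar: If a
  complex $N$ over a local ring $R$ is finite over a local
  homomorphism and has finite Gorenstein flat dimension $d$, then $d$
  is the top degree in which $\Tor^R(E,N)$ is non-zero, where $E$ is
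  the injective hull of the residue field, and
  $d=\depth R-\depth_RN$. Both equalities are obtained by applying
  Nakayama's lemma to the zeroth right derived functor of
  $\Tor^R_d(-,N)$. No change of rings is involved.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\m,k)$ be a commutative noetherian local ring. An
$R$--complex $N$ is \emph{finite over a local homomorphism} if it is a
complex with finitely generated total homology over some noetherian
local ring $S$, on which $R$ acts through a local homomorphism
$R\to S$. The main theorem of Christensen and Iyengar
\cite[thm.~(4.1)]{CI} says that if such a complex has finite Gorenstein
flat dimension, then
\[
  \Gfd_RN=\sup(\E_R(k)\Ltp_RN)=\depth R-\depth_RN.
\]
It is reproved here as Theorem~\pg{thm:main}.

The proof in \cite{CI} first completes $R$ and $S$, using the theory of
G--dimension over homomorphisms \cite{ISW}, and then passes to a Cohen
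factorization. There, dualizing complexes and Auslander categories show
that $N$ has finite G--dimension over the new ring, and an
approximation theorem reduces the problem to finite flat
dimension. The second equality is quoted from \cite[thm.~8.7]{ISW}. The
other route we know of is to dualize over $S$ and invoke the Chouinard
formula for Gorenstein injective dimension, due to Christensen and
Sather-Wagstaff \cite[thm.~C]{CSW}. The proof of that formula in turn
rests on the dual of the same approximation theorem, on Chouinard's
formula for injective dimension, and on a computation of the width of
Gorenstein injective modules.

For flat dimension the corresponding theorem, due to Andr\'e
\cite[II.57]{An}, has an elementary proof; see also
\cite[prop.~5.5]{AF}. If $N$ has flat dimension $d$, then the functor
$\Tor^R_d(-,N)$ is left exact, and it takes finite $R$--modules to
finite $S$--modules. One picks a prime $\p$ maximal such that the
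functor is non-zero on $R/\p$, and Nakayama's lemma forces $\p=\m$.
When $d$ is merely the Gorenstein flat dimension, left exactness is
lost, and it is suggested in \cite{CI} that Andr\'e's argument is
unlikely to adapt.

We show that it does adapt, once $\Tor^R_d(-,N)$ is replaced by its
zeroth right derived functor $T$, which is left exact by construction.
What is no longer clear is that the values of $T$ are finite over $S$.
However, only one value matters, namely $T(R/\p)$ for the maximal choice
of $\p$, and we prove that it is a subquotient of a finite $S$--module
$\Tor^R_d(L,N)$. This gives $T(k)\ne0$. The two equalities are then read
off from the embeddings of $k$ into $\E_R(k)$ and into the quotient of
$R$ by a maximal regular sequence.

The only result on Gorenstein dimensions that we quote is their basic
description in terms of syzygies and Tor, recalled in \pg{gfd}; it
holds without finiteness conditions on the homology. None of the tools
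listed in the second paragraph is needed, nor is Andr\'e's theorem. The
argument also gives the global formula that concludes \cite{CI},
without recourse to the localization theorem of that paper; see
Theorem~\pg{thm:global}.

\section{Basic notions}

Rings are commutative and noetherian, and \emph{finite} means finitely
generated. Complexes are indexed homologically, and $\sup X$ is the
supremum of the integers $i$ with $\HH_i(X)\ne0$. A complex $X$ is
\emph{homologically finite} if $\HH(X)$ is a finite module. Over a local
ring $(R,\m,k)$ one sets $\depth_RX=-\sup\RHom_R(k,X)$. The injective
hull of an $R$--module $L$ is written $\E_R(L)$.

Let $R\to S$ be a homomorphism of rings and $N$ an $S$--complex. For
each $R$--module $L$ the modules $\Tor^R_i(L,N)=\HH_i(L\Ltp_RN)$ are
$S$--modules. They are finite over $S$ when $L$ is finite over $R$ and
$N$ is homologically finite over $S$. To see this, resolve $L$ by finite
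free modules and induce on the number of non-zero homology modules
of~$N$.

\begin{para}[Gorenstein flat dimension]
  \label{gfd}
  A \emph{complete flat resolution} is an exact complex $F$ of flat
  $R$--modules such that $J\otimes_RF$ is exact for every injective
  module $J$. The modules $\Coker(F_1\to F_0)$ that arise from such
  complexes are called \emph{Gorenstein flat} \cite{EJT}. The number
  $\Gfd_RN$ is the infimum of the integers $n$ such that $N$ is
  isomorphic, in the derived category, to a bounded complex of
  Gorenstein flat modules that is zero in degrees above $n$.

  Assume that $d=\Gfd_RN$ is an integer. The following statements are
  part of \cite[thm.~(3.5)]{CFH}; for modules they go back to Holm
  \cite{Ho}.
  \begin{itemize}
  \item[(a)] One has
    $d=\sup\{\,\sup(J\Ltp_RN)\mid J\text{ is an injective $R$--module}\,\}$.
  \item[(b)] One has $d\ge\sup N$, and if $P$ is a bounded below free
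    resolution of $N$ over $R$, then $G=\Coker(P_{d+1}\to P_d)$ is
    Gorenstein flat.
  \end{itemize}
  Let $F$ be a complete flat resolution with
  $\Coker(F_1\to F_0)\cong G$. Up to a shift, both $P_{\ge d}$ and
  $F_{\ge0}$ are flat resolutions of $G$. For every $R$--module $L$
  there are, therefore, isomorphisms of $R$--modules
  \begin{equation}
    \label{eq:shift}
    \Tor^R_{d+i}(L,N)\cong\Tor^R_i(L,G)\cong\HH_i(L\otimes_RF)
    \quad\text{for }i\ge1.
  \end{equation}
\end{para}

\begin{para}[The functor $T$]
  \label{T}
  Let $R\to S$ be a homomorphism of rings and $N$ an $S$--complex such
  that $d=\Gfd_RN$ is an integer. For an $R$--module $L$ choose an
  injective resolution $0\to L\to I^0\to I^1\to\cdots$ and set
  \[
    T(L)=\Ker\bigl(\Tor^R_d(I^0,N)\to\Tor^R_d(I^1,N)\bigr).
  \]
  This is the zeroth right derived functor of $\Tor^R_d(-,N)$, and it
  has the usual properties; see \cite[ch.~V]{CE}.
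  \begin{itemize}
  \item[(a)] $T$ is a left exact $R$--linear functor from $R$--modules
    to $S$--modules.
  \item[(b)] The map $L\to I^0$ induces an $S$--linear map
    $\theta_L\colon\Tor^R_d(L,N)\to T(L)$. It is natural in $L$ and
    bijective when $L$ is injective.
  \end{itemize}
  Left exactness holds because the horseshoe lemma turns a short exact
  sequence of modules into a degreewise split exact sequence of
  injective resolutions, and every additive functor keeps the latter
  exact.
\end{para}

\section{Non-vanishing}

In this section $R\to S$, $N$, $d$, and $T$ are as in \pg{T}; the rings
need not be local. The formulas in the next section all derive from the
following statement.

\begin{thm}
  \label{thm:key}
  If $N$ is homologically finite over $S$, then there is a maximal ideal
  $\n$ of $S$ such that $T(R/\p)_\n\ne0$ for $\p=\n\cap R$.
\end{thm}

Two lemmas come before the proof. The first one measures the failure of
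$\theta_L$ to be bijective.

\begin{lem}
  \label{lem:compare}
  Let $L$ be an $R$--module. If $s\in R$ annihilates the functor
  $\Tor^R_n(L,-)$ on $R$--modules for some $n\ge1$, then $s$ annihilates
  $\Ker\theta_L$, $\Coker\theta_L$, and $\Tor^R_i(L,N)$ for all $i>d$.
\end{lem}

\begin{proof}
  Let $F$ be as in \pg{gfd}. As $F$ is an exact complex of flat modules,
  one has
  \[
    \HH_i(L\otimes_RF)\cong
    \Tor^R_n\bigl(L,\Coker(F_{i-n+1}\to F_{i-n})\bigr)
  \]
  for every integer $i$. Thus $s$ annihilates $\HH(L\otimes_RF)$, and
  \eqref{eq:shift} gives the last assertion.

  An injective resolution of $L$ yields exact sequences
  \[
    0\to L\to I^0\to C\to0\quad\text{and}\quad 0\to C\to I^1\to C'\to0.
  \]
  They remain exact when tensored with $F$, and the complexes
  $I^j\otimes_RF$ are exact. Together with \eqref{eq:shift} this gives
  \begin{align*}
    \Tor^R_{d+1}(C,N)&\cong\HH_1(C\otimes_RF)\cong\HH_0(L\otimes_RF),\\
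    \Tor^R_{d+1}(C',N)&\cong\HH_1(C'\otimes_RF)\cong\HH_{-1}(L\otimes_RF),
  \end{align*}
  so $s$ annihilates both modules. Now consider the exact sequences
  \begin{gather*}
    \Tor^R_{d+1}(C,N)\to\Tor^R_d(L,N)\xrightarrow{\alpha}
    \Tor^R_d(I^0,N)\xrightarrow{\beta}\Tor^R_d(C,N),\\
    \Tor^R_{d+1}(C',N)\to\Tor^R_d(C,N)\xrightarrow{\gamma}\Tor^R_d(I^1,N).
  \end{gather*}
  By definition, $T(L)=\Ker(\gamma\beta)$ and $\theta_L$ is given by
  $\alpha$. Hence $\Ker\theta_L$ is a quotient of $\Tor^R_{d+1}(C,N)$,
  while $\Coker\theta_L=\Ker(\gamma\beta)/\Ker\beta$ embeds into
  $\Ker\gamma$, which is a quotient of $\Tor^R_{d+1}(C',N)$.
\end{proof}

The second lemma is folklore; it supplies modules to which the first
one applies.

\begin{lem}
  \label{lem:test}
  For each prime ideal $\p$ of $R$ there are a finite $R$--module $L$
  that contains $R/\p$ and an element $s\in R\setminus\p$ that
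  annihilates $\Tor^R_n(L,-)$ for some $n\ge1$.
\end{lem}

\begin{proof}
  Choose $x_1,\dots,x_t$ in $\p$ that form a maximal $R_\p$--regular
  sequence, and set $L=R/(x_1,\dots,x_t)$. The $R_\p$--module $L_\p$ has
  depth $0$, so $\p$ is associated to $L$; that is, $R/\p$ embeds into
  $L$.

  Let $\Omega$ be the $t$th syzygy in a resolution of $L$ by finite free
  modules, and choose an exact sequence $0\to\Omega'\to Q\to\Omega\to0$
  with $Q$ finite and free. Since $L_\p$ has projective dimension $t$
  over $R_\p$, the module $\Omega_\p$ is free, whence
  $\Ext^1_R(\Omega,\Omega')_\p=0$. The class of the sequence is
  therefore annihilated by some $s\notin\p$, which means that
  multiplication by $s$ on $\Omega$ factors through $Q$. Thus $s$
  annihilates $\Tor^R_1(\Omega,-)\cong\Tor^R_{t+1}(L,-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\pg{thm:key}]
  Since $T$ is left exact, it vanishes on a finite module whenever it
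  vanishes on the factors $R/\q$ of a prime filtration of that module.

  \step{1} \emph{There is a prime ideal $\p$ such that $V=T(R/\p)$ is
    non-zero and $xV=V$ for all $x\in R\setminus\p$.}

  By \pg{gfd}(a) there is an injective module $J$ with
  $\Tor^R_d(J,N)\ne0$. As Tor commutes with filtered colimits, $J$ has a
  finite submodule $M$ such that the map
  $\Tor^R_d(M,N)\to\Tor^R_d(J,N)$ is non-zero. It factors through $T(M)$
  by \pg{T}(b), so $T(M)\ne0$. Hence there are primes $\p$ with
  $T(R/\p)\ne0$; choose one that is maximal with this property.

  For $x\notin\p$ all primes in the support of $R/(\p+Rx)$ contain $\p$
  strictly, so $T$ vanishes on this module. Applying $T$ to the exact
  sequence
  \[
    0\to R/\p\xrightarrow{\;x\;}R/\p\to R/(\p+Rx)\to0
  \]
  now shows that $x$ acts bijectively on $V$.

  \step{2} \emph{The $S$--module $V$ is finite.}

  Take $L$ and $s$ as in Lemma~\pg{lem:test}. By left exactness $V$ is
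  an $S$--submodule of $T(L)$, and from $1^\circ$ and
  Lemma~\pg{lem:compare} one gets
  \[
    V=sV\subseteq sT(L)\subseteq\Img\theta_L.
  \]
  The last module is a quotient of the finite $S$--module
  $\Tor^R_d(L,N)$.

  \step{3} Choose a maximal ideal $\n$ of $S$ with $V_\n\ne0$. As
  $\p V=0$, one has $\p\subseteq\n\cap R$. By $2^\circ$ and Nakayama's
  lemma one has $\n V\ne V$, so $1^\circ$ shows that no element of
  $R\setminus\p$ maps into $\n$. Thus $\p=\n\cap R$.
\end{proof}

\begin{rmk}
  The choice of $\p$ and the appeal to Nakayama's lemma are taken from
  the classical argument for flat dimension. The exact sequences behind
  Lemma~\pg{lem:compare} are also of a known type. The comparison of a
  functor with its zeroth derived functor goes back to Auslander and
  Bridger \cite[prop.~2.6]{AB} and is treated in general by
  Martsinkovsky \cite[sec.~3]{Ma}. The modules $\HH_i(L\otimes_RF)$ are
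  Tate homology modules; compare the exact sequence of Avramov and
  Martsinkovsky \cite{AM} for Ext. Quotients by maximal $R_\p$--regular
  sequences serve as test modules in \cite{CFF,CSW}. What appears to be
  new is the use of $T$ in Andr\'e's argument, made possible by
  step~$2^\circ$.
\end{rmk}

\section{Local and global formulas}

We can now prove \cite[thm.~(4.1)]{CI}.

\begin{thm}
  \label{thm:main}
  Let $R\to S$ be a local homomorphism, $k$ the residue field of $R$,
  and $N$ a homologically finite $S$--complex. If\/ $\Gfd_RN<\infty$,
  then
  \[
    \Gfd_RN=\sup(\E_R(k)\Ltp_RN)=\depth R-\depth_RN.
  \]
\end{thm}

\begin{proof}
  When $\HH(N)=0$ all three quantities are $-\infty$, so we may assume
  that $d=\Gfd_RN$ is an integer. The maximal ideal of $S$ contracts to
  the maximal ideal $\m$ of $R$, so Theorem~\pg{thm:key} yields
  $T(k)\ne0$.

  \step{1} The embedding $k\subseteq\E_R(k)$ and \pg{T} give
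  \[
    0\ne T(k)\subseteq T(\E_R(k))\cong\Tor^R_d(\E_R(k),N).
  \]
  In view of \pg{gfd}(a) this proves $d=\sup(\E_R(k)\Ltp_RN)$.

  \step{2} Let $x_1,\dots,x_t$ be a maximal $R$--regular sequence in
  $\m$, so that $t=\depth R$. Set $L=R/(x_1,\dots,x_t)$ and
  $Y=L\Ltp_RN$. The module $L$ contains $k$ and has projective dimension
  $t$. Lemma~\pg{lem:compare} applies with $s=1$ and shows that
  \[
    \HH_i(Y)=0\ \text{ for }i>d\quad\text{and}\quad
    \HH_d(Y)\cong T(L)\supseteq T(k).
  \]
  Consequently, the homology of $\RHom_R(k,Y)$ is zero in degrees above
  $d$, and in degree $d$ it is $\Hom_R(k,\HH_d(Y))$. This module is
  non-zero, since $T(k)$ is non-zero and annihilated by $\m$. Thus
  $\depth_RY=-d$.

  It remains to recall why $\depth_RY=\depth_RN-t$. Let $X$ be an
  $R$--complex and $X'$ the mapping cone of multiplication by an element
  $x\in\m$ on $X$. As $x$ acts as zero on the homology of
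  $\RHom_R(k,X)$, there are exact sequences
  \[
    0\to\HH_i(\RHom_R(k,X))\to\HH_i(\RHom_R(k,X'))\to
    \HH_{i-1}(\RHom_R(k,X))\to0,
  \]
  and so $\depth_RX'=\depth_RX-1$. The Koszul complex on $x_1,\dots,x_t$
  resolves $L$, so $Y$ is obtained from $N$ by forming $t$ such cones.
  Hence $-d=\depth_RN-t$.
\end{proof}

Step $1^\circ$ applies equally well to homomorphisms that are not local,
and then it recovers the last theorem in \cite{CI}.

\begin{thm}
  \label{thm:global}
  Let $R\to S$ be a homomorphism of rings and $N$ a homologically finite
  $S$--complex. If\/ $\Gfd_RN<\infty$, then
  \[
    \Gfd_RN=\sup\{\,\sup(\E_R(R/\p)\Ltp_{R_\p}N_\n)\mid
    \n\in\Max S\text{ and }\p=\n\cap R\,\}.
  \]
\end{thm}

\begin{proof}
  Again we may assume that $d=\Gfd_RN$ is an integer. For each $\n$, and
  $\p=\n\cap R$, there are isomorphisms
  \[
    \HH_i(\E_R(R/\p)\Ltp_{R_\p}N_\n)\cong\Tor^R_i(\E_R(R/\p),N)_\n.
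  \]
  By \pg{gfd}(a) these modules vanish for $i>d$. For $i=d$ the
  right-hand side is $T(\E_R(R/\p))_\n$. It contains $T(R/\p)_\n$, which
  is non-zero when $\n$ is chosen as in Theorem~\pg{thm:key}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M.~Andr\'e, \emph{Homologie des alg\`ebres commutatives},
  Grundlehren Math. Wiss., vol.~206, Springer, 1974.

\bibitem{AB} M.~Auslander and M.~Bridger, \emph{Stable module theory},
  Mem. Amer. Math. Soc., no.~94, 1969.

\bibitem{AF} L.~L. Avramov and H.-B. Foxby, \emph{Homological dimensions
    of unbounded complexes}, J. Pure Appl. Algebra \textbf{71} (1991),
  129--155.

\bibitem{AM} L.~L. Avramov and A.~Martsinkovsky, \emph{Absolute,
    relative, and Tate cohomology of modules of finite Gorenstein
    dimension}, Proc. London Math. Soc. (3) \textbf{85} (2002),
  393--440.

\bibitem{CE} H.~Cartan and S.~Eilenberg, \emph{Homological algebra},
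  Princeton University Press, 1956.

\bibitem{CFF} L.~W. Christensen, H.-B. Foxby, and A.~Frankild,
  \emph{Restricted homological dimensions and Cohen--Macaulayness},
  J. Algebra \textbf{251} (2002), 479--502.

\bibitem{CFH} L.~W. Christensen, A.~Frankild, and H.~Holm, \emph{On
    Gorenstein projective, injective and flat dimensions---A functorial
    description with applications}, J. Algebra \textbf{302} (2006),
  231--279.

\bibitem{CI} L.~W. Christensen and S.~Iyengar, \emph{Gorenstein
    dimension of modules over homomorphisms}, J. Pure Appl. Algebra
  \textbf{208} (2007), 177--188; arXiv:math/0504340.

\bibitem{CSW} L.~W. Christensen and S.~Sather-Wagstaff, \emph{Transfer
    of Gorenstein dimensions along ring homomorphisms}, J. Pure Appl.
  Algebra \textbf{214} (2010), 982--989.

\bibitem{EJT} E.~E. Enochs, O.~M.~G. Jenda, and B.~Torrecillas,
  \emph{Gorenstein flat modules}, Nanjing Daxue Xuebao Shuxue Bannian
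  Kan \textbf{10} (1993), 1--9.

\bibitem{Ho} H.~Holm, \emph{Gorenstein homological dimensions}, J. Pure
  Appl. Algebra \textbf{189} (2004), 167--193.

\bibitem{ISW} S.~Iyengar and S.~Sather-Wagstaff, \emph{G-dimension over
    local homomorphisms. Applications to the Frobenius endomorphism},
  Illinois J. Math. \textbf{48} (2004), 241--272.

\bibitem{Ma} A.~Martsinkovsky, \emph{Deconstructing Auslander's
    formulas, I. Fundamental sequences associated with additive
    functors}, preprint, arXiv:2410.14097.

\end{thebibliography}

\end{document}
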